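\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{H-Unitality of Smooth Groupoid Algebras via Mollifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Francis's theorem that the smooth convolution algebra of a Lie groupoid is H-unital, as are its ideals of functions vanishing to infinite order over closed, invariant sets. The groupoid may be non-Hausdorff and tensor products are algebraic. One argument covers the algebra and its ideals: a sufficiently rapid approximate unit forces H-unitality, and mollifiers supply such a unit. The main analytic tool is Taylor's formula. The Dixmier--Malliavin lemma is not used, and the Dixmier--Malliavin factorization of test functions, with three summands, comes out along the way.
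\end{abstract}

\section{Introduction}

Let $A$ be an associative $\C$-algebra, possibly without unit. Its \emph{bar complex} is
\[ \cdots \xrightarrow{\ d'\ } A^{\otimes 3} \xrightarrow{\ d'\ } A^{\otimes 2} \xrightarrow{\ d'\ } A \longrightarrow 0, \]
where the tensor products are algebraic and
\[ d'(a_0\otimes\cdots\otimes a_n)=\sum_{i=0}^{n-1}(-1)^i a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_n . \]
One calls $A$ \emph{H-unital} when this complex is exact. The interest of the condition comes from the following result of Wodzicki, which we need only for Corollary~\ref{excision}.

\begin{thm}[Theorem 3.1 and Corollary 3.4, \cite{Wodzicki}]\label{wod}
Let $I$ be an H-unital ideal in a $\C$-algebra $A$. Then $0\to I\to A\to A/I\to 0$ induces long exact sequences in Hochschild and cyclic homology, and $A/I$ is H-unital if and only if $A$ is.
\end{thm}

Exactness in the lowest degree says that each element of $A$ is a finite sum of products. For the convolution algebra $C_c^\infty(G)$ of a Lie group, this is a theorem of Dixmier and Malliavin \cite{DM}. Francis extended it to Lie groupoids in \cite{FrancisDM}, and then proved exactness in all degrees.

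\begin{thm}[Francis, \cite{Francis}]\label{main}
Let $G\rightrightarrows B$ be a Lie groupoid, with $B$ Hausdorff and $G$ possibly not.
\begin{enumerate}
\item The convolution algebra $C_c^\infty(G)$ is H-unital.
\item If $Z\subseteq B$ is closed and invariant, then the ideal $J_Z^\infty$ of functions vanishing to infinite order on the arrows over $Z$ is H-unital.
\end{enumerate}
\end{thm}

The proof in \cite{Francis}, the only one we know of, rests on a difficult lemma \cite[Lemme 2.5]{DM} which expresses the Dirac mass on $\R$ through an infinite series of derivatives of a test function. That lemma is applied along the flows of sections of the Lie algebroid, one at a time, and this requires a calculus of power series in vector fields. Part (2) needs in addition a division theorem for flat functions, proved with regularized distance functions.

The purpose of this article is to prove Theorem~\ref{main} with none of these tools. We treat (1) as the case $Z=\emptyset$ of (2). The following model, which is only motivation, shows the mechanism.

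\begin{ex}\label{model}
Suppose that $e_na\to a$ and that $e_me_n=e_{\min(m,n)}$ for $m\neq n$, as happens for nested frequency cutoffs in the convolution algebra of Schwartz functions. Put $e_0=e_{-1}=0$ and, for odd $n\geq1$, put $g_n=e_{n+1}-e_{n-1}$ and $h_n=e_{n+2}-e_{n-2}$. Then $h_mg_n=\delta_{mn}g_n$ whenever $m\equiv n \pmod 4$. So, formally, for any weights $\mu_n>0$,
\[ a=\sum_{n \text{ odd}} g_na=\sum_{i=1,3}\Big(\sum_{m\equiv i}\mu_mh_m\Big)\Big(\sum_{n\equiv i}\mu_n^{-1}g_na\Big). \]
If $g_na$ decays much faster than $h_n$ grows, there are weights for which all the series converge.
\end{ex}

For compactly supported mollifiers the relations $e_me_n=e_{\min(m,n)}$ fail. Our main observation is that, if each scale is the square of the one before, the errors add up to an element of the algebra. They therefore cost just one more summand. Since the right-hand factors are limits of left multiples of $a$, the factorization carries cycles of the bar complex to cycles, and H-unitality follows.

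Several ingredients are borrowed. The passage from an approximate unit to factorization to H-unitality is modelled on the theorems of Cohen \cite{Cohen} and Wodzicki \cite[Theorem 8.1]{Wodzicki} for bounded approximate units. The last step is a form of the criterion \cite[Proposition 4.1]{Wodzicki}, which Francis also uses. The elements $g_n,h_n$ imitate a Littlewood--Paley decomposition, and trading rapid decay for a weight is familiar from factorization in the Schwartz space; compare \cite{PV,Voigt}. The mollifiers and the sequence of scales are of the kind used by Nash and Moser \cite{Nash,Moser}. The truncation of their kernels and the words ``moderate'' and ``negligible'' come from the theory of Colombeau algebras \cite{Colombeau}, and the cutoffs are those of \cite[Section 1.4]{Hormander}. Everything we need from these sources is proved below.

\begin{rmk}
For completed tensor products, H-unitality of $C_c^\infty(G)$ is due to Crainic and Moerdijk \cite[Proposition 2]{CM}, and Aretz and Blohmann \cite{AB} construct one-sided approximate units in that setting. These results do not give the finite sums required here. For Lie groups, Dor \cite{Dor} obtains exactness in the two lowest degrees without completion, from a strengthened Dixmier--Malliavin theorem. Hegde \cite{Hegde} revisits the Dixmier--Malliavin lemma using Fourier analysis and infinite products.
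\end{rmk}

The article is organized as follows. Section~2 fixes conventions. Section~3 proves the abstract criterion for H-unitality. Sections~4 and~5 each prove one approximation lemma, for mollifiers and for cutoffs respectively. Section~6 combines them to prove Theorem~\ref{main}.

\section{Non-Hausdorff Lie groupoids}

In this section we recall the definitions, which agree with those of \cite{Francis}, and describe the Fr\'echet spaces in which our series will converge.

Manifolds are second countable and of constant dimension. The source and target submersions are $s,t:G\to B$, and $\eta\gamma$ is defined when $s(\eta)=t(\gamma)$. We regard $B$ as a submanifold of $G$ and put $k=\dim G-\dim B$. We fix a closed set $Z\subseteq B$, possibly empty, which is invariant: $s^{-1}(Z)=t^{-1}(Z)$. A smooth function is \emph{flat} on a set if it vanishes there with all its derivatives.

\begin{defn}
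A \textbf{patch} is a compact set $K\subseteq G$ together with a chart $U\cong\R^{\dim G}$ containing it. We write $C_K^\infty$ for the Fr\'echet space of functions $G\to\C$ which vanish off $K$ and are smooth on $U$, and $\|\cdot\|_r$ for the $C^r$ norm in this chart. The functions flat on $U\cap t^{-1}(Z)$ form a closed subspace $I_K\subseteq C_K^\infty$. The spaces in Theorem~\ref{main} are the linear spans
\[ C_c^\infty(G)=\sum_K C_K^\infty, \qquad J_Z^\infty=\sum_K I_K . \]
For each patch $K$ we fix a compact neighbourhood $K'$ of $K$ in $U$, viewed as a patch with the same chart.
\end{defn}

Let $(\lambda_b)_{b\in B}$ be a smooth right Haar system, that is, a right-invariant family of measures on the fibers $G_b=s^{-1}(b)$ given locally by smooth, positive densities. The product
\begin{equation}\label{conv}
(f*a)(\gamma)=\int_{G_{t(\gamma)}}f(\eta^{-1})\,a(\eta\gamma)\,d\lambda_{t(\gamma)}(\eta)
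=\int_{G_{s(\gamma)}}f(\gamma\eta^{-1})\,a(\eta)\,d\lambda_{s(\gamma)}(\eta)
\end{equation}
makes $C_c^\infty(G)$ an algebra and $J_Z^\infty$ an ideal. For $\rho\in C^\infty(B)$, write
\[ \check a(\gamma)=a(\gamma^{-1}),\qquad \rho\cdot a=(\rho\circ t)\,a,\qquad a\cdot\rho=(\rho\circ s)\,a . \]
From \eqref{conv} we read off $(f*a)^\vee=\check a*\check f$ and $(\rho\cdot f\cdot\rho)*a=\rho\cdot(f*(\rho\cdot a))$. We also have
\[ \|f*a\|_\infty\leq\|f\|_\infty\,\sup_b\int_{G_b}|a|\,d\lambda_b , \]
and the supremum is finite, as one checks on a patch. Applying $^\vee$ gives a similar bound on the other side, so convolution is separately continuous for the uniform norm.

Given a finite family $\mathscr K$ of patches, put
\begin{equation}\label{E}
E=\sum_{K\in\mathscr K}I_K\subseteq J_Z^\infty,\qquad |a|_r=\inf\Big\{\sum_K\|a_K\|_r : a=\sum_K a_K,\ a_K\in I_K\Big\}.
\end{equation}
Since $\|a\|_\infty\leq|a|_0$, the space $E$ is a Hausdorff quotient of $\bigoplus_{K\in\mathscr K} I_K$, hence a Fr\'echet space. Inversion carries patches to patches by transporting charts. If $\mathscr K$ is closed under inversion, then $a\mapsto\check a$ preserves $E$ and each $|\cdot|_r$.

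\section{Factorization from a rapid approximate unit}

This section makes Example~\ref{model} precise. Throughout, $A$ is an algebra with a norm, not necessarily complete, for which multiplication is separately continuous. We write $A^+=A\oplus\C$ for its unitization.

Put $\eps_n=2^{-2^n}$. A numerical sequence is \textbf{moderate} if it is $O(\eps_n^{-p})$ for some $p$, and \textbf{negligible} if it is $O(\eps_n^{p})$ for every $p$. Because $\eps_{n+1}=\eps_n^2$, shifting the index affects neither notion.

\begin{defn}\label{rapid}
Let $\mathscr P\subseteq A$ be finite. A sequence $(e_n)_{n\geq1}$ in $A$ is a \textbf{rapid approximate unit} for $\mathscr P$ if there is a Fr\'echet space $E$, continuously included in $A$ and with defining seminorms $|\cdot|_0\leq|\cdot|_1\leq\cdots$, such that the elements measured below lie in $E$ and, for every $r$:
\begin{enumerate}[(i)]
\item $|e_n|_r$ is moderate;
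\item $|e_na-a|_r$ is negligible for each $a\in\mathscr P$;
\item $\max_{m<n}\big(|e_ne_m-e_m|_r+|e_me_n-e_m|_r\big)$ is negligible.
\end{enumerate}
\end{defn}

\begin{propn}\label{factor}
Suppose that $\mathscr P$ has a rapid approximate unit. Then there are $f_1,f_2,f_3\in A$ and maps $\Psi_1,\Psi_2,\Psi_3:\mathscr P\to A$ such that:
\begin{enumerate}
\item $a=f_1\Psi_1(a)+f_2\Psi_2(a)+f_3\Psi_3(a)$ for all $a\in\mathscr P$;
\item if $\sum_{a\in\mathscr P}ac_a=0$ with $c_a\in A^+$, then $\sum_{a\in\mathscr P}\Psi_i(a)c_a=0$ for each $i$.
\end{enumerate}
\end{propn}

\begin{proof}
We may add $\mathscr P$ to $E$, since this is a finite-dimensional extension. Put $e_0=e_{-1}=0$. Let $N_1=\{1,5,9,\dots\}$ and $N_2=\{3,7,11,\dots\}$, and write $m\sim n$ when $m$ and $n$ lie in the same $N_i$. For odd $n\geq1$ and $m\sim n$, define
\[ g_n=e_{n+1}-e_{n-1},\qquad h_n=e_{n+2}-e_{n-2},\qquad R_{mn}=h_mg_n-\delta_{mn}g_n . \]
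For $a\in\mathscr P$, condition (ii) shows that $|g_na|_r$ is negligible and that $\sum_n g_na=a$.

Expand $h_mg_n$ into four products $e_{m\pm2}\,e_{n\pm1}$, and replace each product by its factor of lower index. The outcome is $g_n-g_n=0$ if $m\geq n+4$, it is $h_m-h_m=0$ if $m\leq n-4$, and it is $g_n$ if $m=n$. So $R_{mn}$ is the sum of the four errors committed. In each product the higher index is at least $\max(m,n)-2$. By (iii), $R_{mn}\in E$ and, for all $r$ and $p$,
\[ |R_{mn}|_r\leq C_{r,p}\,\eps_{\max(m,n)}^{\,p+1}\leq C_{r,p}\,\eps_m\,\eps_n^p . \]
Hence, for each $r$, the sequence
\[ \beta_r(n)=\sum_{a\in\mathscr P}|g_na|_r+\sum_{m\sim n}|R_{mn}|_r \]
is negligible.

Let $p(n)$ be the largest integer $p\in[1,n]$ with $\beta_p(n)\leq\eps_n^{2p}$, or $0$ if there is none. Any fixed $p\geq 1$ qualifies for large $n$, so $p(n)\to\infty$. The weights $\mu_n=\eps_n^{p(n)}\leq1$ are therefore negligible. Moreover, for fixed $r$ and large $n$, we have $\beta_r(n)\leq\beta_{p(n)}(n)\leq\mu_n^2$. Together with (i), this shows that the series
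\[ f_i=\sum_{m\in N_i}\mu_mh_m,\qquad \Psi_i(a)=\sum_{n\in N_i}\mu_n^{-1}g_na,\qquad R=\sum_{m\sim n}\mu_m\mu_n^{-1}R_{mn} \]
converge absolutely in $E$, for $i=1,2$ and $a\in\mathscr P$. By separate continuity,
\[ \sum_{i=1,2}f_i\Psi_i(a)=\sum_n\Big(\sum_{m\sim n}\mu_m\mu_n^{-1}h_mg_n\Big)a=\sum_n g_na+Ra=a+Ra . \]
This is (1), with $f_3=-R$ and $\Psi_3(a)=a$. Statement (2) is trivial for $i=3$, and for $i=1,2$ it follows from $\sum_a\Psi_i(a)c_a=\sum_{n\in N_i}\mu_n^{-1}g_n\sum_a ac_a$.
\end{proof}

\begin{cor}\label{criterion}
If every finite subset of $A$ has a rapid approximate unit, then $A$ is H-unital.
\end{cor}

\begin{proof}
Let $z\in A^{\otimes(n+1)}$ be a cycle, $n\geq0$. Write $z=\sum_{a\in\mathscr P}a\otimes y_a$ with $\mathscr P$ finite and $y_a\in A^{\otimes n}$, and put $z_i=\sum_a\Psi_i(a)\otimes y_a$. We use the identity $d'(x\otimes y)=xy-x\otimes d'y$, in which $x\in A$ multiplies the first tensor factor of $y$.

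Each $z_i$ is a cycle. For $n=0$ there is nothing to check. For $n\geq1$, take a basis $(w_l)$ of $A^{\otimes(n-1)}$. By the identity, there are $c_{al}\in A^+$, depending only on the $y_a$, such that
\[ d'\Big(\sum_a x_a\otimes y_a\Big)=\sum_l\Big(\sum_a x_ac_{al}\Big)\otimes w_l\qquad\text{for all }x_a\in A . \]
So $d'z=0$ implies $d'z_i=0$, by Proposition~\ref{factor}(2). Now Proposition~\ref{factor}(1) gives $d'\big(\sum_i f_i\otimes z_i\big)=\sum_i f_iz_i=z$.
\end{proof}

\section{Mollifiers on a Lie groupoid}

We now construct approximations of infinite order to the identity of $C_c^\infty(G)$. From here on, $0<\eps\leq1$, the letters $r,p$ denote arbitrary nonnegative integers, and $\lesssim$ denotes an inequality up to a constant independent of $\eps$ and of the function being estimated.

Choose an even Schwartz function $\phi$ on $\R^k$ whose Fourier transform equals $1$ near $0$. Thus $\int\phi=1$ and all higher moments of $\phi$ vanish. Choose also an even bump function $\chi$, supported in the open unit ball and equal to $1$ near $0$. Put
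\[ \phi_\eps(x)=\eps^{-k}\phi(x/\eps)\,\chi(x/\sqrt\eps). \]
(If $k=0$, then $\phi_\eps=1$.) The derivatives of $\phi_\eps$ of order $r$ are $O(\eps^{-k-r})$. Substituting $x=\eps y$ and using the rapid decay of $\phi$, we find that $\int x^\alpha\phi_\eps=\delta_{\alpha0}+O(\eps^p)$ and $\int|x|^p|\phi_\eps|=O(\eps^p)$. Hence Taylor's formula gives, for $F$ smooth on a ball $D=\{|x|<\delta\}$ and $\eps\leq\delta^2$,
\begin{equation}\label{taylor}
\Big|\int F(x)\phi_\eps(x)\,dx-F(0)\Big|\lesssim\eps^p\|F\|_{C^p(D)} .
\end{equation}

\begin{lemma}\label{mollify}
Let $L\subseteq B$ be compact. There are finitely many patches $K_i$ and inversion-invariant functions $u_\eps^i\in C_{K_i}^\infty$, with $\|u^i_\eps\|_r\lesssim\eps^{-k-r}$, whose sum $u_\eps$ has the following property. For each patch $K$ and all sufficiently small $\eps$, every $a\in C_K^\infty$ vanishing off $t^{-1}(L)$ satisfies
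\[ u_\eps*a\in C_{K'}^\infty,\qquad \|u_\eps*a-a\|_r\lesssim\eps^p\|a\|_{r+p} . \]
\end{lemma}

\begin{proof}
Near a unit $b_0$, take a submersion $\nu_0$ from $G$ to $\R^k$ which vanishes on $B$, and put $\nu(\gamma)=\nu_0(\gamma)-\nu_0(\gamma^{-1})$. Inversion acts as $-1$ on $T_{b_0}G/T_{b_0}B$, as one sees by differentiating $\gamma\gamma^{-1}=t(\gamma)$. So $d\nu=2\,d\nu_0$ at $b_0$. Consequently $b_0$ has an open neighbourhood $W=W^{-1}$, contained in a chart, on which $(s,\nu)$ is a diffeomorphism onto an open subset of $B\times\R^k$ and $\nu^{-1}(0)=W\cap B$. Denote the inverse diffeomorphism by $\eta(b,x)$. In these coordinates $d\lambda_b=j\,dx$, where $j$ is smooth and positive on $W$.

Cover $L$ by finitely many such sets $W_i$, and choose $\kappa_i\in C_c^\infty(W_i\cap B)$ with sum $1$ on $L$. Extend $\kappa_i/j_i$ to a function $c_i\in C_c^\infty(W_i)$. Averaging with $\check c_i$, we may assume that $\check c_i=c_i$. Let $K_i$ be the support of $c_i$ in $W_i$, and put
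\[ u_\eps^i=c_i\,(\phi_\eps\circ\nu_i). \]
This function is inversion-invariant because $\phi_\eps$ is even and $\check\nu_i=-\nu_i$, and it obeys the stated bound.

Now let $K\subseteq U$ be a patch and let $a\in C_K^\infty$. By \eqref{conv},
\[ (u_\eps^i*a)(\gamma)=\int F(\gamma,x)\phi_\eps(x)\,dx,\qquad F(\gamma,x)=(c_ij_i)(\eta)\,a(\eta\gamma),\quad\eta=\eta_i(t(\gamma),x), \]
with $F=0$ where $\eta$ is undefined. Note that $F(\cdot,0)=\kappa_i\cdot a$.

There is $\delta>0$ such that every $\eta\in K_i$ with $|\nu_i(\eta)|\leq\delta$ satisfies $\eta K'\subseteq U$ and $\eta^{-1}K\subseteq K'$, products being taken where defined. Indeed, suppose that $\eta_n\in K_i$ and $\gamma_n\in K'$ are composable and that $\nu_i(\eta_n)\to0$. Along a subsequence, $\eta_n$ converges to a unit and $\gamma_n$ to some $\gamma\in K'$. The limits are composable because $B$ is Hausdorff. So $\eta_n\gamma_n\to\gamma$, and $\eta_n\gamma_n\in U$ for large $n$ in the subsequence. This proves the first inclusion, and the same argument with $K$ and the interior of $K'$ proves the second.

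By the second inclusion, the restriction of $F$ to $G\times\{|x|\leq\delta\}$ vanishes off the compact set
\[ Q=\{(\gamma,x):\gamma\in K',\ |x|\leq\delta,\ (t(\gamma),x)\in(s,\nu_i)(K_i)\}. \]
By the first, $(\gamma,x)\mapsto\eta\gamma$ is a smooth map into $U$ on a neighbourhood of $Q$. Hence $F$ is smooth on $U\times\{|x|<\delta\}$, and the chain rule bounds its $C^{r+p}$ norm by a constant times $\|a\|_{r+p}$. For $\eps\leq\delta^2$ we conclude that $u_\eps^i*a\in C_{K'}^\infty$. Applying \eqref{taylor} to $\partial_\gamma^\alpha F(\gamma,\cdot)$ for $|\alpha|\leq r$ gives
\[ \|u_\eps^i*a-\kappa_i\cdot a\|_r\lesssim\eps^p\|a\|_{r+p}. \]
It remains to sum over $i$.
\end{proof}

\section{Cutting off flat functions}

The mollifiers $u_\eps$ need not belong to $J_Z^\infty$, and they approximate the identity only over $L$. The cutoffs of this section will repair both defects.

\begin{lemma}\label{cutoff}
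Let $Y\subseteq B$ be closed. There are functions $\rho_\eps\in C^\infty(B)$, each vanishing near $Y$, such that for every patch $K\subseteq U$:
\begin{enumerate}
\item the derivatives of order $r$ of $\rho_\eps\circ s$ and $\rho_\eps\circ t$ are $O(\eps^{-r})$ on $K$;
\item for all sufficiently small $\eps$, every $a\in C_K^\infty$ which is flat on $U\cap t^{-1}(Y)$ satisfies
\[ \|\rho_\eps\cdot a-a\|_r\lesssim\eps^p\|a\|_{r+p}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ is empty, take $\rho_\eps=1$. Otherwise, embed $B$ as a closed submanifold of some $\R^q$, and let $\omega$ be a bump function of integral $1$ supported in the unit ball of $\R^q$. Convolve the indicator function of $\{y:\dist(y,Y)\geq2\eps\}$ with $\eps^{-q}\omega(\cdot/\eps)$, and let $\rho_\eps$ be the restriction of the result to $B$. Then (1) holds. Also, $\rho_\eps=0$ where $\dist(\cdot,Y)<\eps$, and $\rho_\eps=1$ where $\dist(\cdot,Y)>3\eps$.

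For (2), we therefore need only consider points $\gamma\in K$ with $\dist(t(\gamma),Y)\leq3\eps$. When $\eps$ is small, such a point lies within $O(\eps)$ of $U\cap t^{-1}(Y)$ in the chart $U$. This is because $K$ is covered by finitely many coordinate boxes in which $t$ is a linear projection, and changes of coordinates distort small distances by bounded factors. Taylor's formula at the nearby point of $t^{-1}(Y)$ gives
\[ |\partial^\alpha a(\gamma)|\lesssim\eps^{r+p-|\alpha|}\|a\|_{r+p},\qquad|\alpha|\leq r . \]
Now apply the Leibniz rule and (1).
\end{proof}

\section{H-unitality of the convolution algebra and its ideals}

In this last section we put the two approximations together. We give $J_Z^\infty$ the uniform norm.

\begin{thm}\label{exists}
Every finite subset $\mathscr P$ of $J_Z^\infty$ has a rapid approximate unit in $J_Z^\infty$.
\end{thm}

\begin{proof}
Condition (ii) of Definition~\ref{rapid} is additive in $a$, so we may assume that each $a\in\mathscr P$ lies in $I_{K_a}$ for some patch $K_a$. Choose a relatively compact open set $V\subseteq B$ containing every $t(K_a)$. Apply Lemma~\ref{mollify} to $L=\overline V$ and Lemma~\ref{cutoff} to $Y=Z\cup(B\setminus V)$, and put
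\[ v_\eps^i=\rho_\eps\cdot u_\eps^i\cdot\rho_\eps,\qquad v_\eps=\sum_i v_\eps^i . \]
The function $v_\eps^i$ is inversion-invariant and lies in $I_{K_i}$. By the Leibniz rule,
\begin{equation}\label{growth}
\|v_\eps^i\|_r\lesssim\eps^{-k-r}.
\end{equation}

Let $K$ be one of the finitely many patches $K_a,K_i$, and let $a\in C_K^\infty$ be flat on $t^{-1}(Y)$ in the chart of $K$. The elements of $\mathscr P$ and all the functions $v_\delta^i$, $0<\delta\leq 1$, are of this kind. Let $\eps$ be small enough for both lemmas, a condition which does not depend on $a$. The function $a_\eps=\rho_\eps\cdot a$ is again flat on $t^{-1}(Y)$, and it vanishes off $t^{-1}(L)$. Lemma~\ref{cutoff}(2) with $p=0$ gives $\|a_\eps\|_r\lesssim\|a\|_r$ for every $r$. Thus $v_\eps*a=\rho_\eps\cdot(u_\eps*a_\eps)$ lies in $I_{K'}$, and
\[ v_\eps*a-a=\rho_\eps\cdot(u_\eps*a_\eps-a_\eps)+(\rho_\eps\cdot a_\eps-a_\eps)+(a_\eps-a). \]
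Lemma~\ref{mollify} bounds the first term, with a loss of $\eps^{-r}$ from the factor $\rho_\eps$. Lemma~\ref{cutoff}(2) bounds the other two. We obtain
\begin{equation}\label{approx}
\|v_\eps*a-a\|_r\lesssim\eps^{p-r}\|a\|_{r+p}.
\end{equation}
Taking $a=v_\delta^i$ and using \eqref{growth}, we get, uniformly for $\sqrt\eps\leq\delta\leq1$,
\begin{equation}\label{nested}
\|v_\eps*v_\delta^i-v_\delta^i\|_r\lesssim\eps^{p-r}\delta^{-k-r-p}\leq\eps^{(p-k-3r)/2}.
\end{equation}

Let $E$ be the Fr\'echet space \eqref{E} built from the patches $K_a'$, $K_i'$ and their inverses. Put $e_n=v_{\eps_{n+n_0}}$, where $n_0$ is large enough for the estimates above to apply. Conditions (i) and (ii) of Definition~\ref{rapid} follow from \eqref{growth} and \eqref{approx}, since $p$ is arbitrary. If $m<n$, then $\eps_{m+n_0}\geq\sqrt{\eps_{n+n_0}}$, so \eqref{nested} shows that $\max_{m<n}|e_n*e_m-e_m|_r$ is negligible. Finally,
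\[ e_m*e_n-e_m=(e_n*e_m-e_m)^\vee \]
has the same seminorms as $e_n*e_m-e_m$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{exists} and Corollary~\ref{criterion}, $J_Z^\infty$ is H-unital. For $Z=\emptyset$, this algebra is $C_c^\infty(G)$.
\end{proof}

\begin{rmk}
Proposition~\ref{factor} also shows that every element of $J_Z^\infty$ is a sum of three convolutions of elements of $J_Z^\infty$, whatever the dimension of $G$. On the other hand, our maps $\Psi_i$ may enlarge supports, so we do not recover the auxiliary support-preserving factorizations of \cite[Sections 5 and 7]{Francis}. These play no part in the statement of Theorem~\ref{main} or in the corollary below.
\end{rmk}

We end with the consequences drawn in \cite{Francis} for the convolution algebras of Whitney functions $\mathcal E_c^\infty(G_Z)=C_c^\infty(G)/J_Z^\infty$.

\begin{cor}\label{excision}
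Let $Z\subseteq Y$ be closed, invariant subsets of $B$. Then $\mathcal E_c^\infty(G_Z)$ and $J_Z^\infty/J_Y^\infty$ are H-unital, and each of the extensions
\begin{gather*}
0\to J_Z^\infty\to C_c^\infty(G)\to\mathcal E_c^\infty(G_Z)\to0,\\
0\to J_Z^\infty/J_Y^\infty\to\mathcal E_c^\infty(G_Y)\to\mathcal E_c^\infty(G_Z)\to0
\end{gather*}
gives rise to long exact sequences in Hochschild and cyclic homology.
\end{cor}

\begin{proof}
In view of Theorem~\ref{main}, Theorem~\ref{wod} applies to $J_Z^\infty\subseteq C_c^\infty(G)$ and to $J_Y^\infty\subseteq J_Z^\infty$. This gives the first long exact sequences and the H-unitality of both quotients. Theorem~\ref{wod} then applies to the second extension.
\end{proof}

\end{document}
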